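\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ej}[teo]{Example}
\theoremstyle{definition}
\newtheorem{mydef}[teo]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\bS}{\mathbb S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}

\title{The gonality of smooth Brill-Noether curves}
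\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the Brill-Noether number is $1$, the locus $W^r_d(C)$ attached to a Petri curve $C$ of genus $g$ is a smooth curve $W$. We prove that, apart from the cases in which $W$ is $C$ itself, its gonality is at least a constant times $g_W/(\log g_W)^3$ and at most $2g_W/\sqrt{g-1}$, where $g_W$ is the genus of $W$. In particular it grows at least exponentially with $g$. The bounds hold in all ranks and for every complex curve $C$ for which $W$ is a smooth curve.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $W^r_d(C)\subset\Pic^d(C)$ be the scheme of line bundles $L$ of degree $d$ with $h^0(L)\ge r+1$. Put
$$e=r+1,\qquad s=g-d+r,$$
and suppose that the Brill-Noether number $g-es$ equals $1$. If $C$ is a Petri curve, as the general curve is \cite{Gie82}, then $W=W^r_d(C)$ is a smooth curve, called the \emph{Brill-Noether curve}. It is a copy of $C$ when $e$ or $s$ equals $1$, so we assume throughout that $e,s\ge2$. Its genus was found by Kempf \cite{Kem85} for $r=1$, and by Pirola \cite{Pir85} and Eisenbud-Harris \cite{EH87} in general:
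\begin{equation}\label{genus}
g_W=1+\frac{es}{e+s}\,g\,N,\qquad\text{where}\quad N=(g-1)!\prod_{i=0}^{r}\frac{i!}{(s+i)!}.
\end{equation}
Here $N$ is the Castelnuovo number, which counts the standard Young tableaux on a rectangle with $e$ rows and $s$ columns.

Sending $C$ to $W$ defines a rational map $\overline M_g\dashrightarrow\overline M_{g_W}$. The question of the gonality of the curves in its image comes from the work of Farkas \cite{Far10} and Ortega \cite{Ort13} on this map. Castorena, L\'opez Mart\'in and Teixidor i Bigas \cite{CLT14} answered it for $g=5$. They specialized $C$ to a chain of elliptic curves and showed that $W^1_4(C)$, of genus $11$, has gonality $6$ for general $C$. The same degeneration was later used to obtain \eqref{genus} in every rank, and also with prescribed ramification \cite{CLPT18}. We know of no published result on the gonality for $g>5$.

Our main result, Theorem \ref{main}, is the pair of inequalities
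$$\frac{N}{2(g-1)\min(e,s)}\ \le\ \gon(W)\ \le\ \frac{2(g_W-1)}{\max(e,s)}.$$
They hold for all $g,r,d$ as above and for \emph{every} curve $C$ for which $W$ is a smooth curve. The number $N$ is at least exponential in $g$, so they give the gonality up to a factor polynomial in $\log g_W$. Thus the gonality of a Brill-Noether curve is always almost linear in its genus, although for $g>10$ it is never that of the general curve of genus $g_W$ (Corollary \ref{asymptotic}). Since $C$ need not be general, the theorem also applies to individual curves over number fields (Corollary \ref{arithmetic}). We do not obtain the exact value of the gonality, which remains open for $g>5$.

The proof uses no degeneration. In Section \ref{sections} we show that the global sections of certain tautological bundles on $W$, which depend on a choice of points of $C$, form the irreducible representation of dimension $N$ of the symmetric group on $g-1$ letters. In Section \ref{gonality} we let a rational function of degree $k$ act on this representation by multiplication. The result is a partially defined operator without eigenvectors, and moving one of the points alters it on at most $ek$ dimensions. If $k$ were small, the operator would almost commute with the symmetric group, against an approximate form of Schur's lemma.

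The tools are classical. The first step combines the Schur complexes of \cite{ABW82} with Mukai's description of Picard sheaves as Fourier transforms \cite{Muk81}. The second is modelled on the spectral method for bounding gonality \cite{LY82,Abr96}, in which a map to $\mathbb P^1$ is balanced by Hersch's trick \cite{Her70} and then inserted in a Poincar\'e inequality. Here the Poincar\'e inequality is applied on $C^{g-1}$, and no information on the spectrum of $W$ is needed.

\section{Picard complexes and sections on the Brill-Noether curve}\label{sections}

For the rest of the paper $n=es=g-1$, and the scheme $W=W^r_d(C)$ is assumed to be smooth of dimension one. It is then connected \cite{FL81}. Moreover $W^{r+1}_d(C)$ is empty, since at a point of this locus the tangent space to $W$ would have dimension $g$ \cite[IV, Prop. 4.2]{ACGH85}. Finally, $C$ is not hyperelliptic, for otherwise $\dim W\ge d-2r=(e-1)(s-1)+1\ge2$.

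Write $J=\Pic^d(C)$, and choose a Poincar\'e bundle $\cL$ on $J\times C$ that is trivial on $J\times\{p\}$ for some $p\in C$. The line bundles $L_x=\cL|_{J\times\{x\}}$ are then algebraically trivial. For a tuple $\bx=(x_1,\dots,x_j)$ of points of $C$, put $L_\bx=L_{x_1}\otimes\dots\otimes L_{x_j}$. Let $S$ be the vector bundle of rank $e$ on $W$ obtained by pushing forward $\cL|_{W\times C}$. Its fiber at $L$ is $H^0(C,L)$. Put $H=\det S^\vee$. Evaluation at $x\in C$ is a section
$$\ev_x\in H^0(W,S^\vee\otimes L_x).$$

\begin{mydef}\label{taut}
Let $U$ be a vector space of dimension $e$, and let
$$M=\Hom_{\GL(U)}\big(U^{\otimes n},(\det U)^{\otimes s}\big).$$
By Schur-Weyl duality, $M$ is an irreducible representation of $\Sn$ of dimension $N$. Each $\varphi\in M$ induces a bundle map $(S^\vee)^{\otimes n}\to H^s$. For $\bx\in C^n$ and $\bx'\in C^{n-1}$ we define the \emph{tautological sections}
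\begin{align*}
\varphi(\bx)&=\varphi(\ev_{x_1}\otimes\dots\otimes\ev_{x_n})\in H^0(W,H^s\otimes L_\bx),\\
\varphi(\bx',\cdot\,)&=\varphi(\ev_{x'_1}\otimes\dots\otimes\ev_{x'_{n-1}}\otimes\ \cdot\ )\in H^0(W,H^s\otimes S\otimes L_{\bx'}).
\end{align*}
\end{mydef}

Contracting $\varphi(\bx',\cdot\,)$ with $\ev_x$ gives $\varphi(\bx',x)$. For $\sigma\in\Sn$ one has $(\sigma\varphi)(\sigma\bx)=\varphi(\bx)$.

\begin{teo}\label{specht}
With the notation above:
\begin{enumerate}
\item[(a)] For general $\bx\in C^n$, the map $\varphi\mapsto\varphi(\bx)$ is injective.
\item[(b)] For general $\bx'\in C^{n-1}$, the map $\varphi\mapsto\varphi(\bx',\cdot\,)$ is an isomorphism from $M$ onto $H^0(W,H^s\otimes S\otimes L_{\bx'})$.
\item[(c)] $s\deg H=g_W-1$.
\end{enumerate}
\end{teo}

We will resolve $H^s$ on $J$ and compute its cohomology there. Let $\pi:J\times C\to J$ be the projection. The Picard complex $\cR=R\pi_*\cL$ is represented by a complex of vector bundles in degrees $0$ and $1$, and $S$ is the kernel of the restriction of this complex to $W$. The dual complex
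$$\cE=\cR^\vee\cong R\pi_*(\cL^{-1}\otimes K_C)[1]$$
lies in degrees $-1$ and $0$, and its restriction to $W$ has cokernel $S^\vee$.

Let $\lambda=(s,\dots,s)$ be the partition of $n$ with $e$ parts, and let $\epsilon\in\CC[\Sn]$ be a primitive idempotent of type $\lambda$. Then $\epsilon U^{\otimes n}\cong(\det U)^{\otimes s}$. Fixing such an isomorphism identifies $M$ with the right ideal $\epsilon\,\CC[\Sn]$, and $H^s$ with $\epsilon(S^\vee)^{\otimes n}$.

\begin{lema}\label{resolution}
The natural map from $\epsilon\,\cE^{\otimes n}$ to the sheaf $H^s$ on $W\subset J$ is a quasi-isomorphism.
\end{lema}

\begin{proof}
The statement is local. Near a point $L\in J$ we may replace $\cE$ by a minimal complex $\delta:B\otimes\OO\to A\otimes\OO$, with $\dim A=h^0(L)$ and $\dim B=h^1(L)$. Then $\epsilon\,\cE^{\otimes n}$ is the Schur complex of $\delta$ of shape $\lambda$. Its term in degree $-j$, for $0\le j\le n$, is the free module on
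\begin{equation}\label{terms}
\bigoplus_{\mu\subset\lambda,\ |\mu|=n-j}\bS_\mu A\otimes\bS_{(\lambda/\mu)'}B,
\end{equation}
where $\bS$ denotes a Schur functor and the prime denotes the transposed diagram (see \cite{ABW82} or \cite[Section 2.4]{Wey03}).

Suppose that $L\notin W$, so that $\dim A<e$ and $\dim B<s$. If $\bS_\mu A\neq0$, then $\mu$ misses the last row of $\lambda$. In that case $(\lambda/\mu)'$ has a column of length $s$, and $\bS_{(\lambda/\mu)'}B=0$. So all the terms vanish.

Thus $\epsilon\,\cE^{\otimes n}$ is a complex of vector bundles of length $n$ on a smooth variety, exact outside a subset of codimension $n$. By the acyclicity lemma of Peskine-Szpiro \cite{PS73}, it has cohomology only in degree $0$.

Now let $L\in W$, so that $\dim A=e$ and $\dim B=s$. By \eqref{terms}, the last differential has the form
$$(\det A)^{\otimes s}\otimes A^\vee\otimes B\otimes\OO\longrightarrow(\det A)^{\otimes s}\otimes\OO.$$
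It depends linearly and $\GL(A)\times\GL(B)$-equivariantly on $\delta$, so it is a constant multiple of the map given by the entries of $\delta$. The constant is not zero, because the complex is exact outside $W$. The entries of $\delta$ generate the ideal of $W$, so the cokernel is a line bundle on $W$. It surjects onto $H^s$, and the lemma follows.
\end{proof}

Restriction to $J\times\{x\}$ is a morphism $\cR\to L_x$ which induces $\ev_x$ on $W$, and we give it the same name. We write $\ev_\bx$ for the tensor product of the $\ev_{x_i}$. Morphisms in the next lemma are taken in the derived category of $J$.

\begin{lema}\label{homs}
\
\begin{enumerate}
\item[(a)] For general $\bx\in C^n$, the $n!$ morphisms $\ev_\bx\circ\,\sigma:\cR^{\otimes n}\to L_\bx$, for $\sigma\in\Sn$, are linearly independent.
\item[(b)] For general $\bx'\in C^{n-1}$, the $n!$ morphisms $(\ev_{\bx'}\otimes\id)\circ\sigma$ form a basis of $\Hom(\cR^{\otimes n},L_{\bx'}\otimes\cR)$.
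\item[(c)] For general $P\in\Pic^0(J)$, the complex $\cE^{\otimes n}\otimes P$ has no cohomology.
\end{enumerate}
\end{lema}

\begin{proof}
Fix an origin $L_0\in J$. Let $Y$ be a smooth projective variety, and let $\cA$ be a line bundle on $J\times Y$ which is algebraically trivial on the fibers of $q:J\times Y\to Y$. Let $u:Y\to\Pic^0(J)$ be its classifying map, and let $\cA_0$ be its restriction to $\{L_0\}\times Y$. The direct image on $\Pic^0(J)$ of the normalized Poincar\'e bundle is the structure sheaf of the origin, placed in degree $g$ \cite[Section 13]{Mum70}. By base change, all the sheaves $R^jq_*\cA$ are supported on the scheme $Z=u^{-1}(0)$, and
\begin{equation}\label{fourier}
R^gq_*\cA\cong\cA_0|_Z.
\end{equation}
We identify $\Pic^0(J)$ with $\Pic^0(C)$ in such a way that $L_x$ corresponds to $\OO_C(x-p)$. On $J\times C^j$, we write $\cL_i$ for the pull-back of $\cL$ from the $i$th factor.

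(a) Take $Y=C^n$ and $\cA=\cL_1\otimes\dots\otimes\cL_n\otimes L_\bx^{-1}$. By the K\"unneth formula,
$$H^g(J,\cR^{\otimes n}\otimes L_\bx^{-1})=H^g(J\times Y,\cA).$$
The divisor $\sum x_i$ is reduced and has $h^0=1$. So $Z$ consists of the $n!$ permutations of $\bx$, with the reduced structure. The Leray spectral sequence and base change for $R^gq_*$ show that restriction is an isomorphism
$$H^g(J\times Y,\cA)\longrightarrow\bigoplus_{\by\in Z}H^g(J\times\{\by\},\cA)\cong\CC^{n!}.$$
The morphisms $\ev_\bx\circ\,\sigma$ are the restrictions to these $n!$ fibers. They induce the coordinate projections, and are therefore independent.

(b) Independence follows from (a) by composing with $\ev_x$ for a general $x$. It remains to show that the space of morphisms has dimension at most $n!$. By Serre duality its dual is
$$H^g(J,\cR^{\otimes n}\otimes\cE\otimes L_{\bx'}^{-1})=H^{g+1}(J\times Y,\cA),$$
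where now $Y=C^n\times C$ and
$$\cA=\cL_1\otimes\dots\otimes\cL_n\otimes\cL_{n+1}^{-1}\otimes K_C\otimes L_{\bx'}^{-1},$$
with $K_C$ pulled back from the last factor. Put $D=\sum x'_i$, a general effective divisor of degree $g-2$. The scheme $Z$ parametrizes the pairs $(\by,z)$ such that $\sum y_i$ is linearly equivalent to $D+z$.

As $C$ is not hyperelliptic, the general position theorem \cite[III.1]{ACGH85} shows that $|K_C-D|$ is a pencil without base points. Hence $h^0(D+z)=1$ for every $z\in C$. The Abel-Jacobi map of the symmetric product $C_n$ is an embedding over the open set where $h^0\le1$. Therefore, as schemes,
$$Z=C^n\times_{C_n}C,$$
where $C$ maps to $C_n$ by $z\mapsto D+z$.

In particular the projection $f:Z\to C$ is finite and flat of degree $n!$. It is \'etale outside $D$, so $Z$ is reduced, and is the union of the $n!$ sections $z\mapsto\sigma(\bx',z)$. Over a point of $D$ these sections meet in pairs, transversally. Comparing $Z$ with its normalization, we obtain inclusions
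\begin{equation}\label{conductor}
\OO_C(-D)^{\oplus n!}\subset f_*\OO_Z\subset\OO_C^{\oplus n!}.
\end{equation}
We have $\cA_0\cong L_0^{\boxtimes n}\boxtimes(K_C\otimes L_0^{-1})$. The bundle $L_0^{\boxtimes n}$ descends to a line bundle on $C_n$ whose restriction to $D+C$ is $L_0$. Hence $\cA_0|_Z\cong f^*K_C$.

Since $Z$ is a curve, the Leray spectral sequence and \eqref{fourier} give
$$H^{g+1}(J\times Y,\cA)\cong H^1(Z,f^*K_C)=H^1(C,K_C\otimes f_*\OO_Z).$$
By \eqref{conductor} this is a quotient of $H^1(C,K_C(-D))^{\oplus n!}$, which has dimension $n!\,h^0(D)=n!$.

(c) Take $Y=C^n$ and $\cA=\cL_1\otimes\dots\otimes\cL_n\otimes P^{-1}$. As $n<g$, the scheme $Z$ is empty for general $P$. So $\cR^{\otimes n}\otimes P^{-1}$ has no cohomology, and by Serre duality neither does $\cE^{\otimes n}\otimes P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{specht}]
Regard $\ev_\bx$ as an element of $H^0(J,\cE^{\otimes n}\otimes L_\bx)$. By Lemma \ref{homs}(a), the map $a\mapsto a\cdot\ev_\bx$ is injective on $\CC[\Sn]$. It sends $M=\epsilon\,\CC[\Sn]$ into
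$$H^0(J,\epsilon\,\cE^{\otimes n}\otimes L_\bx)=H^0(W,H^s\otimes L_\bx),$$
where the equality is Lemma \ref{resolution}, and on $M$ it is the map $\varphi\mapsto\varphi(\bx)$. This proves (a).

By Lemma \ref{homs}(b), the space $H^0(J,\cE^{\otimes n}\otimes\cR\otimes L_{\bx'})$ is a free $\CC[\Sn]$-module of rank one. Its image under $\epsilon$ therefore has dimension $N$. By Lemma \ref{resolution} and the projection formula, this image is the hypercohomology group $H^0(W,H^s\otimes\cR|_W\otimes L_{\bx'})$. The complex $\cR|_W$ lies in degrees $0$ and $1$ and has kernel $S$, so
$$h^0(W,H^s\otimes S\otimes L_{\bx'})=N.$$
The map in (b) is injective by (a), and hence is an isomorphism.

Finally, Lemmas \ref{resolution} and \ref{homs}(c) give $\chi(W,H^s\otimes P)=0$. As $P$ has degree zero on $W$, this is (c).
\end{proof}

\section{Gonality of the Brill-Noether curve in every genus}\label{gonality}

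The gonality $\gon(W)$ is the least degree of a nonconstant rational function on $W$. In this section we deduce the following from Theorem \ref{specht}.

\begin{teo}\label{main}
Let $e=r+1\ge2$ and $s=g-d+r\ge2$ satisfy $g-es=1$. Let $C$ be any smooth complex projective curve of genus $g$ such that the scheme $W=W^r_d(C)$ is smooth of dimension one. Then, with $N$ and $g_W$ as in \eqref{genus},
$$\frac{N}{2(g-1)\min(e,s)}\ \le\ \gon(W)\ \le\ \frac{2(g_W-1)}{\max(e,s)}.$$
\end{teo}

We first prove the approximate form of Schur's lemma mentioned in the Introduction. Choose a probability measure with smooth density on $C$, and give $C^n$ the product measure. Proper algebraic subsets then have measure zero. Given a random point $\bx\in C^n$, let $\bx^{(i)}$ be the point obtained by replacing $x_i$ with an independent random point of $C$. The Efron-Stein inequality \cite{ES81,Ste86} states that
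\begin{equation}\label{efron}
\EE\,\|\Phi(\bx)-\EE\,\Phi\|^2\le\frac12\sum_{i=1}^n\EE\,\|\Phi(\bx)-\Phi(\bx^{(i)})\|^2
\end{equation}
for every bounded measurable real function $\Phi$ on $C^n$. Summing over coordinates, it also holds for functions with values in a finite dimensional Hilbert space.

\begin{lema}\label{schur}
Suppose that for almost every $\bx\in C^n$ we are given a subspace $G(\bx)\subset M\otimes\CC^2$ of fixed dimension $m\ge1$, depending measurably on $\bx$. Suppose that, for some number $b$, the following hold almost surely:
\begin{enumerate}
\item[(i)] $G(\sigma\bx)=\sigma G(\bx)$ for all $\sigma\in\Sn$;
\item[(ii)] $G(\bx)\cap(M\otimes v)=0$ for all $v\in\CC^2$;
\item[(iii)] $\dim\big(G(\bx)\cap G(\bx^{(i)})\big)\ge m-b$ for all $i$.
\end{enumerate}
Then $m\le N$ and $nb\ge m/2$.
\end{lema}

\begin{proof}
The inequality $m\le N$ is immediate from (ii). Fix an $\Sn$-invariant Hermitian inner product on $M$. An inner product $h$ on $\CC^2$ then gives an invariant inner product on $M\otimes\CC^2$. Let $P_h(\bx)$ be the corresponding orthogonal projection onto $G(\bx)$. We claim that $h$ can be chosen so that
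\begin{equation}\label{balanced}
\EE\,P_h=\frac{m}{2N}\id.
\end{equation}

We find $h$ by minimizing a Kempf-Ness function \cite{KN79}. Let $h_0$ be the standard inner product, and let $h$ range over the inner products of determinant $1$. Let $\psi(h,\bx)$ be the logarithm of the Gram determinant, with respect to $h$, of an $h_0$-orthonormal basis of $G(\bx)$. Write the eigenvalues of $h$ as $t\ge1$ and $1/t$. Then $|\psi(h,\bx)|\le m\log t$, so $\Psi(h)=\EE\,\psi(h,\bx)$ is a continuous function of $h$.

For a unit vector $v\in\CC^2$, let $\mathrm{pr}_v$ be the $h_0$-orthogonal projection onto $M\otimes v$. Let $c(\bx)$ be the minimum of $|\mathrm{pr}_v\xi|_{h_0}^2$ over all $h_0$-unit vectors $v\in\CC^2$ and $\xi\in G(\bx)$. It is positive by (ii) and compactness. Choose $c_0\in(0,1]$ such that $c(\bx)\ge c_0$ with probability at least $3/4$. For such an $\bx$, taking $v$ to be an eigenvector of $h$ for $t$ shows that $|\xi|_h^2\ge tc_0|\xi|^2_{h_0}$ on $G(\bx)$, and so $\psi(h,\bx)\ge m\log(tc_0)$. For the remaining $\bx$ we have $\psi(h,\bx)\ge-m\log t$. Therefore
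$$\Psi(h)\ge\frac m2\log t+m\log c_0,$$
and $\Psi$ attains its minimum. From now on $h$ is a minimum point and $P=P_h$.

Let $B$ be an $h$-self-adjoint endomorphism of $\CC^2$ of trace zero. Along the path $h_\tau=h(\exp(\tau B)\,\cdot\,,\cdot\,)$, the derivative of $\psi(h_\tau,\bx)$ is bounded uniformly in $\bx$, and at $\tau=0$ it equals $\tr\big(P(\bx)(\id\otimes B)\big)$. Minimality gives
\begin{equation}\label{critical}
\tr\big((\EE\,P)(\id\otimes B)\big)=0.
\end{equation}
The measure on $C^n$ is symmetric, so (i) implies that $\EE\,P$ commutes with $\Sn$. As $M$ is irreducible, $\EE\,P=\id\otimes B_0$ for some self-adjoint $B_0$. By \eqref{critical}, $B_0$ is a scalar. Since $\tr P(\bx)=m$, we obtain \eqref{balanced}.

We now apply \eqref{efron} to $P$, with the Hilbert-Schmidt norm. By \eqref{balanced}, the left hand side is
$$m-\frac{m^2}{2N}\ \ge\ \frac m2.$$
For the right hand side, put $P=P(\bx)$ and $P'=P(\bx^{(i)})$. Extend an orthonormal basis of $G(\bx)\cap G(\bx^{(i)})$ to an orthonormal basis $\xi_1,\dots,\xi_m$ of $G(\bx)$. Then (iii) gives $\tr(PP')=\sum_j|P'\xi_j|^2\ge m-b$, so that
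$$\|P-P'\|^2=2m-2\tr(PP')\le2b.$$
The right hand side of \eqref{efron} is therefore at most $nb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $L\mapsto K_C\otimes L^{-1}$ identifies $W$ with $W^{s-1}_{2g-2-d}(C)$. It exchanges $e$ and $s$ and leaves $N$ unchanged. So we may assume that $e\le s$.

We begin with the lower bound. Let $F$ be a nonconstant rational function on $W$, with divisor of poles $\Gamma$ of degree $k$. We must show that $2nek\ge N$, and we may assume that $ek<N$. For $\bx\in C^n$ define
$$G(\bx)=\{(\varphi,\varphi')\in M\oplus M\ :\ \varphi'(\bx)=F\cdot\varphi(\bx)\}\subset M\otimes\CC^2.$$
Each point of $W\setminus\Gamma$ imposes on $(\varphi,\varphi')$ a linear condition which is algebraic in $\bx$, and finitely many of these conditions define $G(\bx)$ for all $\bx$. So, over a dense Zariski open subset of $C^n$, the spaces $G(\bx)$ form a vector bundle. Let $m$ be its rank. We check the hypotheses of Lemma \ref{schur}.

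Condition (i) follows from the identity $(\sigma\varphi)(\sigma\bx)=\varphi(\bx)$.

For (ii), suppose that $(\alpha\varphi,\beta\varphi)\in G(\bx)$ with $(\alpha,\beta)\neq(0,0)$. Then $(\beta-\alpha F)\,\varphi(\bx)=0$. Since $W$ is irreducible and $F$ is not constant, $\varphi(\bx)=0$. For general $\bx$, Theorem \ref{specht}(a) gives $\varphi=0$.

For (iii), by symmetry it is enough to treat $i=n$. Let $\bx'\in C^{n-1}$ be general. The bundle $H^s\otimes S\otimes L_{\bx'}$ has rank $e$, so the elements $\varphi\in M$ for which $\varphi(\bx',\cdot\,)$ vanishes on $\Gamma$ form a subspace of dimension at least $N-ek$. For each such $\varphi$, the product $F\cdot\varphi(\bx',\cdot\,)$ is a regular section of the same bundle. By Theorem \ref{specht}(b), there is a $\varphi'\in M$ with
$$\varphi'(\bx',\cdot\,)=F\cdot\varphi(\bx',\cdot\,).$$
Contracting with $\ev_x$, we see that $(\varphi,\varphi')$ lies in $G(\bx',x)$ for \emph{every} $x\in C$. Hence all these spaces contain a common subspace of dimension $N-ek>0$. So $m\ge1$, and (iii) holds with $b=m-N+ek$.

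Lemma \ref{schur} now gives $m\le N$ and
$$nek\ \ge\ \frac m2+n(N-m)\ \ge\ \frac N2,$$
which is the lower bound.

For the upper bound, divide $\{1,\dots,n\}$ into $s$ consecutive blocks of length $e$. Let $\varphi_1\in M$ be the product of the $s$ corresponding determinants. Let $\varphi_2$ be obtained from $\varphi_1$ by exchanging the arguments in positions $e$ and $e+1$. When the arguments in positions $1$ and $e$ coincide, $\varphi_1$ vanishes identically and $\varphi_2$ does not, so the two are linearly independent. By Theorem \ref{specht}(a), the function $\varphi_2(\bx)/\varphi_1(\bx)$ is not constant for general $\bx$. The last $s-2$ determinants cancel, leaving a quotient of two sections of $H^2\otimes L_{x_1}\otimes\dots\otimes L_{x_{2e}}$. By Theorem \ref{specht}(c), this line bundle has degree $2(g_W-1)/s$.
\end{proof}

\begin{ej}
Let $g=2a+1$ with $a\ge2$, and let $W=W^1_{a+2}(C)$. Then $e=2$, $s=a$, and $N$ is the Catalan number $\mathfrak c_a=\frac1{a+1}\binom{2a}{a}$. Formula \eqref{genus} reads $g_W=1+a\,\mathfrak c_{a+1}$. Whenever $W$ is a smooth curve,
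$$\frac{\mathfrak c_a}{8a}\ \le\ \gon(W)\ \le\ 2\,\mathfrak c_{a+1}.$$
The function that gives the upper bound sends a pencil $f:C\to\mathbb P^1$ to the cross-ratio of $f(x_1),\dots,f(x_4)$.
\end{ej}

\begin{cor}\label{asymptotic}
Let $W$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] One has $\gon(W)>(g_W-1)/2g^3$ and $g\le1+9\log_2g_W$. In particular, $\gon(W)\ge c\,g_W/(\log g_W)^3$ for an absolute constant $c>0$.
\item[(b)] If $g\neq5,7,10$, then the gonality of $W$ is smaller than that of the general curve of genus $g_W$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume that $e\le s$, so that $e^2\le g-1$. By \eqref{genus} we have $N>(g_W-1)/ge$, and the first inequality in (a) follows from Theorem \ref{main}. The upper left part of the rectangle $\lambda$ is tiled by $\lfloor e/2\rfloor\lfloor s/2\rfloor\ge es/9$ squares of side $2$. These can be filled one after another, each in two ways, and every such filling extends to a standard tableau. Hence $g_W\ge N\ge2^{(g-1)/9}$.

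If $g\ne5,7,10$, then $s\ge4$, and so $\gon(W)\le(g_W-1)/2<\lfloor(g_W+3)/2\rfloor$. This is (b).
\end{proof}

\begin{cor}\label{arithmetic}
Let $C$ be as in Theorem \ref{main}, and suppose that it is defined over a number field $K$. Then only finitely many complete linear series $g^r_d$ on $C$ are defined over extensions of $K$ of degree less than
$$\frac{N}{4(g-1)\min(e,s)}.$$
\end{cor}

\begin{proof}
Frey \cite{Fre94} deduced from a theorem of Faltings that a curve over a number field with infinitely many points of degree at most $\nu$ has gonality at most $2\nu$ over $\CC$. Apply this to $W$.
\end{proof}

\begin{rem}
The Clifford index of a curve is its gonality minus $2$ or minus $3$ \cite{CM91}. So Theorem \ref{main} determines the Clifford index of $W$ to the same accuracy.
\end{rem}

\begin{rem}
The ratio of the two bounds in Theorem \ref{main} is less than $4g\min(e,s)^3$, which is $32g$ for pencils. The lower bound is therefore of interest only when $g$ is not too small, and it does not recover the value $6$ found in \cite{CLT14} for $g=5$. We expect that, for general $C$, the gonality is asymptotic to the upper bound as $g$ grows. We have no proof of this.
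\end{rem}

\begin{thebibliography}{ACGH85}

\bibitem[Abr96]{Abr96}
D.~Abramovich. \emph{A linear lower bound on the gonality of modular curves.} Internat. Math. Res. Notices 1996, no.~20, 1005--1011.

\bibitem[ABW82]{ABW82}
K.~Akin, D.~A.~Buchsbaum, and J.~Weyman. \emph{Schur functors and Schur complexes.} Adv. Math. 44:207--278, 1982.

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris. \emph{Geometry of algebraic curves, Vol.~I.} Springer-Verlag, New York, 1985.

\bibitem[CLT14]{CLT14}
A.~Castorena, A.~L\'opez Mart\'in, and M.~Teixidor i Bigas. \emph{Invariants of the Brill-Noether curve.} arXiv:1403.7489.

\bibitem[CLPT18]{CLPT18}
M.~Chan, A.~L\'opez Mart\'in, N.~Pflueger, and M.~Teixidor i Bigas. \emph{Genera of Brill-Noether curves and staircase paths in Young tableaux.} Trans. Amer. Math. Soc. 370:3405--3439, 2018.

\bibitem[CM91]{CM91}
M.~Coppens and G.~Martens. \emph{Secant spaces and Clifford's theorem.} Compositio Math. 78:193--212, 1991.

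\bibitem[ES81]{ES81}
B.~Efron and C.~Stein. \emph{The jackknife estimate of variance.} Ann. Statist. 9:586--596, 1981.

\bibitem[EH87]{EH87}
D.~Eisenbud and J.~Harris. \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$.} Invent. Math. 90:359--387, 1987.

\bibitem[Far10]{Far10}
G.~Farkas. \emph{Rational maps between moduli spaces of curves and Gieseker-Petri divisors.} J. Algebraic Geom. 19:243--284, 2010.

\bibitem[Fre94]{Fre94}
G.~Frey. \emph{Curves with infinitely many points of fixed degree.} Israel J. Math. 85:79--83, 1994.

\bibitem[FL81]{FL81}
W.~Fulton and R.~Lazarsfeld. \emph{On the connectedness of degeneracy loci and special divisors.} Acta Math. 146:271--283, 1981.

\bibitem[Gie82]{Gie82}
D.~Gieseker. \emph{Stable curves and special divisors: Petri's conjecture.} Invent. Math. 66:251--275, 1982.

\bibitem[Her70]{Her70}
J.~Hersch. \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes.} C. R. Acad. Sci. Paris S\'er. A 270:1645--1648, 1970.

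\bibitem[Kem85]{Kem85}
G.~Kempf. \emph{Curves of $g^1_d$'s.} Compositio Math. 55:157--162, 1985.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness. \emph{The length of vectors in representation spaces.} Lecture Notes in Math. 732, 233--243, Springer-Verlag, 1979.

\bibitem[LY82]{LY82}
P.~Li and S.-T.~Yau. \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces.} Invent. Math. 69:269--291, 1982.

\bibitem[Muk81]{Muk81}
S.~Mukai. \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves.} Nagoya Math. J. 81:153--175, 1981.

\bibitem[Mum70]{Mum70}
D.~Mumford. \emph{Abelian varieties.} Oxford University Press, 1970.

\bibitem[Ort13]{Ort13}
A.~Ortega. \emph{The Brill-Noether curve and Prym-Tyurin varieties.} Math. Ann. 356:809--817, 2013.

\bibitem[PS73]{PS73}
C.~Peskine and L.~Szpiro. \emph{Dimension projective finie et cohomologie locale.} Publ. Math. IH\'ES 42:47--119, 1973.

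\bibitem[Pir85]{Pir85}
G.~P.~Pirola. \emph{Chern character of degeneracy loci and curves of special divisors.} Ann. Mat. Pura Appl. (4) 142:77--90, 1985.

\bibitem[Ste86]{Ste86}
J.~M.~Steele. \emph{An Efron-Stein inequality for nonsymmetric statistics.} Ann. Statist. 14:753--758, 1986.

\bibitem[Wey03]{Wey03}
J.~Weyman. \emph{Cohomology of vector bundles and syzygies.} Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
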